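\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mm}{\mu_{\max}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Majorants for the mean field flow equations and
asymptotically free scalar fields of bounded action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopper has shown that the mean field flow equations of four-dimensional
scalar field theory have nontrivial, asymptotically free solutions whose
bare action is a bounded function of the field. We give a short proof of
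this theorem, including the bounds on all $n$-point functions, on the
coefficients of the bare action and on their derivatives. A Cauchy
majorant reduces the flow equations to one inequality for a sequence of
numbers, and the passage to the bounded action is then a linear problem.
The smallness condition on the coupling becomes explicit, and it
disappears if one rescales the field in the ansatz for the action. We also
give a short construction of the trivial solution.
\end{abstract}

\section{Introduction}

The flow equations of the renormalisation group \cite{Pol} describe how
the $n$-point functions of a field theory depend on the scale. They are
hard to control beyond perturbation theory, since the equation for each
function involves the next higher one. This difficulty persists in the mean
field limit, where all momentum dependence is dropped.

For the pure $\vp^4$ interaction the continuum limits of the lattice
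theories are Gaussian in four and more dimensions \cite{Aiz,Fro,ADC}.
Kopper \cite{K} found that the mean field equations allow for a different
behaviour if the bare action is not a polynomial. He prescribes the
two-point function at all scales, computes the higher functions from it,
and resums the bare action into a series in the functions
$\sin(\al_0^{n/2}\vp^n)$, where $\al_0^{-1/2}$ is the ultraviolet cutoff.
His main result \cite[Theorem 1]{K} is that this series is bounded if the
two-point function is small, and that there are nontrivial asymptotically
free solutions of this kind. His second theorem provides a trivial solution
for weakly coupled pure $\vp^4$ boundary conditions.

The second theorem has been extended to large couplings and $O(N)$ models
by Kopper and Wang \cite{KW}, and to a system with quadratic momentum
dependence by Borji \cite{Bor}. Asymptotically free solutions have recently
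been constructed beyond the mean field limit \cite{K26}, where the control
of the bare action is left open. For the theorem on bounded actions we know
of no proof other than Kopper's.\footnote{Our numbering of the statements
of \cite{K}, and our comparison with its proofs, refer to the arXiv text.}

That proof inserts the sine series into the nonlinear flow equations. The
outcome is a recursion with six groups of terms, containing sums over
divisors. They are estimated for large $n$ with weights built from the
prime factors of $n$. Small $n$ and the derivatives with respect to the
scale are treated separately, and a further double induction bounds the
$n$-point functions themselves.

We solve the flow equations first and introduce the sines afterwards. The
main observation is that for a sufficiently small two-point function the
$n$-point functions decay in $n$ at {\it any prescribed geometric rate}.
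This is Lemma \ref{main}, our only nonlinear estimate, and it covers all
$n$ and all derivatives at once. The sine coefficients then follow from a
triangular linear system with dominant diagonal.

The strategy of starting from the two-point function, the running coupling
\eqref{run}, the sine ansatz and the weights $B(n)$ are due to Kopper, and
the numerical sum in Lemma \ref{sine} corresponds to the first two of his
six estimates. Our norms come from the classical majorant proof of the
Cauchy--Kovalevskaya theorem \cite{John}. Majorants have been applied to
Polchinski's equation in \cite{BK,KMS}, where one integrates in the flow
parameter. Here the field variable plays the role of time. No result from
these references is used in the proofs.

Section \ref{sec:fe} recalls the equations. In Section \ref{ssec:bd} we
prove the majorant bound and obtain the asymptotically free solutions.
Section \ref{ssec:act} contains the main theorem, and Section
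\ref{ssec:triv} deals with the trivial solution.

\section{The flow equations in the mean field limit}
\label{sec:fe}

Throughout, $n,n_1,n_2$ are positive even integers, $l\ge0$ is an integer,
and $c=1/(16\pi^2)$. In the mean field limit of \cite{K} the effective
action density at scale $\al\in[\al_0,1]$ is a formal series
$\sum_n A_n(\al)\,\vp^n$ whose coefficients obey
\[
\pa_\al A_n=\binom{n+2}{2}\frac{c}{\al^2}\,A_{n+2}
-\frac12\sum_{n_1+n_2=n+2}n_1n_2\,A_{n_1}A_{n_2}\ .
\]
We pass to $\mu=\ln(\al/\al_0)\in[0,\mm]$, where $\mm=\ln(1/\al_0)$, write
$\pa$ for $\pa_\mu$, and set
\[
a_n=n\,\al^{2-n/2}A_n\ ,\qquad f_n=c^{\,n/2-1}a_n\ .
\]
The equations become
\begin{equation}\label{fe}
(n+1)\,f_{n+2}=\sum_{n_1+n_2=n+2}f_{n_1}f_{n_2}
+\frac{n-4}{n}\,f_n+\frac2n\,\pa f_n\ .
\end{equation}
A {\it solution} is a family of smooth real functions $f_n(\mu)$ satisfying
\eqref{fe}. Every smooth $f_2$ belongs to exactly one solution. The bare
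values are the $f_n(0)$, the renormalised values are the $f_n(\mm)$, and
the cutoff is removed by letting $\mm\to\infty$.

The following reading of \eqref{fe} motivates our method. The series
$u=\sum_n f_nx^n/n$ formally satisfies
\begin{equation}\label{pde}
u_{xx}=f_2+u_x^2+xu_x-4u+2\,\pa u\ ,\qquad u=u_x=0\ \text{ at }x=0\ .
\end{equation}
This is the flow equation in the local potential approximation, cf.\
\cite{Fel}. Prescribing $f_2(\mu)$ turns it into a Cauchy problem in $x$,
and one expects the solution to live long if the data are small.

\section{Construction of mean field solutions}

\subsection{Bounded solutions}
\label{ssec:bd}

Fix a point $\mu$ and a number $\ka>0$. For an integer $k\ge1$ let
$(k)_l=k(k+1)\cdots(k+l-1)$, $(k)_0=1$, and for smooth $g$ define
\[
\|g\|_k=\sup_{l\ge0}\ \frac{|\pa^lg(\mu)|}{\ka^l\,(k)_l}\ .
\]
Thus $\|g\|_k\le C$ says that the formal Taylor series of $g(\mu+t)$ in $t$
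is majorised, coefficient by coefficient, by that of $C(1-\ka t)^{-k}$.
Multiplying, comparing and differentiating these majorants gives
\begin{equation}\label{rules}
\|gh\|_{i+j}\le\|g\|_i\,\|h\|_j\ ,\qquad
\|g\|_{k+1}\le\|g\|_k\ ,\qquad
\|\pa g\|_{k+1}\le k\ka\,\|g\|_k\ .
\end{equation}

\begin{lemma}\label{main}
Let $\rho>0$, $r=(1+\ka)\rho$ and $E=\prod_{j\ge2}\max(1,r/j)$. If a
solution satisfies $\|f_2\|_1\le\eta$ with $\eta\rho E\le1$, then
\[
\|f_{2k}\|_k\le\eta\,E\,\rho^{\,1-k}\qquad\text{for all }k\ge1\ .
\]
\end{lemma}

\pf Put $x_k=\rho^k\|f_{2k}\|_k$. Apply $\rho^{k+1}\|\cdot\|_{k+1}$ to
\eqref{fe} with $n=2k$. We have $|n-4|\le n$, and the factor $2/n$ cancels
the factor $k$ in \eqref{rules}. Hence
\begin{equation}\label{scalar}
(2k+1)\,x_{k+1}\le\sum_{i=1}^{k}x_i\,x_{k+1-i}+r\,x_k\ .
\end{equation}
The numbers $M_k=\eta\rho\prod_{j=2}^k\max(1,r/j)$ satisfy
\[
x_1\le M_1\ ,\qquad M_k\le M_{k+1}\le\eta\rho E\le1\ ,\qquad
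rM_k\le(k+1)M_{k+1}\ .
\]
If $x_1,\dots,x_k\le M_k$, the right hand side of \eqref{scalar} is
therefore at most $kM_k+rM_k\le(2k+1)M_{k+1}$. By induction
$x_k\le M_k\le\eta\rho E$ for all $k$. \qed

For $r\le2$ we have $E=1$. For $r>2$ we have $E=r^{m-1}/m!\le e^r$, where
$m$ is the integer part of $r$. We shall use the lemma once in each regime.
The first gives the bounds of \cite[Proposition 4.1]{K}.

\begin{prop}\label{bounded}
Let $0<\de\le1$, $K_1\ge1$ and $K=4K_1$. At every point $\mu$ at which a
solution satisfies
\begin{equation}\label{H}
|\pa^lf_2(\mu)|\le\frac{K_1^l\,\de^{l+1}}{(l+1)^2}\ l!
\qquad\text{for all }l\ ,
\end{equation}
it also satisfies
\begin{equation}\label{C}
|\pa^lf_n(\mu)|\le\frac{K^{n+l-2}\,\de^{l+1}}{(l+1)^2}\
\frac{(n+l-2)!}{(n-2)!}\qquad\text{for all }n,\,l\ .
\end{equation}
\end{prop}

\pf Take $\eta=\de$, $\ka=K_1\de$ and $\rho=1/K_1$. Then $r\le2$ and
$\eta\rho\le1$, so Lemma \ref{main} yields
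\begin{equation}\label{C'}
|\pa^lf_{2k}(\mu)|\le K_1^{\,k+l-1}\,\de^{l+1}\,(k)_l\ .
\end{equation}
This implies \eqref{C}, since $(k)_l\le(2k-1)_l$ and $(l+1)^2\le4^l$. \qed

For $0<\de,\be<1/2$ consider now the two-point function
\begin{equation}\label{run}
f_2(\mu)=-\de(\mu)\ ,\qquad
\de(\mu)=\frac{\de}{1+\be\,\de\,(\mm-\mu)}\ .
\end{equation}
From $\pa\de(\mu)=\be\,\de(\mu)^2$ we get
\begin{equation}\label{runder}
|\pa^lf_2(\mu)|=l!\ \be^l\,\de(\mu)^{l+1}\le l!\ \de^{l+1}\ ,
\end{equation}
so \eqref{H} holds on all of $[0,\mm]$ with $K_1=4$. The next statement
corresponds to \cite[Proposition 4.2]{K}.

\begin{prop}\label{free}
The solution defined by \eqref{run} is nontrivial and asymptotically free.
More precisely, the $f_n(\mm)$ do not depend on $\mm$ and so have
ultraviolet limits, $f_2(\mm)<0<f_4(\mm)$, and for all $n,l$
\[
\pa^lf_n(0)=O(1/\mm)\qquad\text{as }\mm\to\infty\ .
\]
\end{prop}

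\pf The polynomials in $\de(\mu)$ without constant term, with coefficients
depending only on $\be$, form an algebra which is stable under $\pa$. By
\eqref{fe} it contains every $\pa^lf_n$. In particular
$3f_4=\de(\mu)+(1-\be)\,\de(\mu)^2$. It remains to note that $\de(\mm)=\de$
and $0<\de(0)\le1/(\be\mm)$. \qed

\subsection{Solutions with a bounded bare action}
\label{ssec:act}

In the variable $y=\al^{1/2}\vp$ the action density is
$\al^{-2}\sum_na_ny^n/n$. Following \cite{K}, we define coefficients
$\tilde a_n(\mu)$ by the identity of formal power series
\begin{equation}\label{resum}
\sum_n\frac{a_n}{n}\,y^n=\sum_n\frac{\tilde a_n}{n}\,\sin(y^n)\ ,
\end{equation}
and take as bare action in a finite volume $V$
\begin{equation}\label{L0}
L_0(\vp)=\al_0^{-2}\int_Vd^4x\ U\big(\al_0^{1/2}\vp(x)\big)\ ,\qquad
U(y)=\sum_n\frac{\tilde a_n(0)}{n}\,\sin(y^n)\ .
\end{equation}
Comparing the coefficients of $y^n$ shows that \eqref{resum} is equivalent
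to\footnote{Our $\pa^l\tilde a_n(0)$ is called $a(n,l)$ in \cite{K}. The
nonlinear recursion used there is derived by substituting \eqref{resum}
into the flow equations. As printed, its bilinear term has a factor
$(1+2\nu_1)(1+2\nu_2)$ which the substitution does not produce. We only use
the defining relation \eqref{resum}.}
\begin{equation}\label{tri}
\tilde a_n=a_n-\sum_{\substack{d\mid n\\ d\ge3\text{ odd}}}
\frac{(-1)^{(d-1)/2}}{(d-1)!}\ \tilde a_{n/d}\ .
\end{equation}
The bounds of \cite{K} are expressed through the completely multiplicative
function $B$ whose values at the primes are
\[
B(2)=2^{-1/4},\quad B(3)=3^{-1/4},\quad B(5)=5^{-1/2},\quad
B(p)=p^{-9/8}\ \ (p\ge7)\ .
\]
It satisfies $m^{-2}\le B(m)\le m^{-1/4}$ for all integers $m\ge1$. Since
$(2k)^2\,2^{1-k}$ takes its largest value $9$ at $k=3$, we have
\begin{equation}\label{geo}
2^{1-k}\le9\,B(2k)\qquad(k=1,2,\dots)\ .
\end{equation}

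\begin{lemma}\label{sine}
Let two sequences of numbers $a_n$, $\tilde a_n$ be related by \eqref{tri}.
If $|a_n|\le w_nB(n)$ for all $n$, with $w_n$ nondecreasing, then
$|\tilde a_n|\le6\,w_nB(n)$ for all $n$.
\end{lemma}

\pf We have
\begin{align*}
\theta:=\sum_{d\ge3\text{ odd}}\frac{1}{B(d)\,(d-1)!}
&\le\frac{3^{1/4}}{2}+\frac{5^{1/2}}{24}
+\sum_{d\ge7\text{ odd}}\frac{d^2}{(d-1)!}\\
&<0.659+0.094+0.071<\frac56\ ,
\end{align*}
because the last series starts with $49/720$ and the ratios of successive
terms are below $1/30$. As $B(n/d)=B(n)/B(d)$, induction in \eqref{tri}
gives $|\tilde a_n|\le(1+6\theta)\,w_nB(n)\le6\,w_nB(n)$. \qed

We can now prove \cite[Theorem 1]{K}, together with the bounds of
\cite[Lemma 4.1]{K}.

\begin{thm}\label{thm1}
Let $0<\vep\le1$ and $0<\vep'\le10^{-140}\,\vep$. For a solution of
\eqref{fe} consider the condition
\begin{equation}\label{small}
|\pa^lf_2(\mu)|\le B(2)\,\frac{(l+2)!}{2}\ \vep'^{\,l+1}
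\qquad\text{for all }l\ .
\end{equation}
\begin{itemize}
\item[(i)] At every point $\mu$ where \eqref{small} holds, the hypothesis
\eqref{H} and the conclusion \eqref{C} of Proposition \ref{bounded} hold
with $\de=\vep'$ and $K_1=12$, and
\begin{equation}\label{sinebd}
|\pa^l\tilde a_n(\mu)|\le B(n)\,\frac{(n+l)!}{n!}\ \vep^{l+1}
\qquad\text{for all }n,\,l\ .
\end{equation}
\item[(ii)] If \eqref{small} holds at $\mu=0$, the solution has bounded
action. Namely, the series $U$ converges uniformly on $\mathbb R$, it is
analytic for $|y|<1$ with Taylor series $\sum_na_n(0)\,y^n/n$, and
$|L_0(\vp)|\le3\,\vep\,\al_0^{-2}\,|V|$ for every measurable real field
$\vp$.
\item[(iii)] For $0<\de\le\vep'/2$ and $0<\be<1/2$ the solution defined by
\eqref{run} satisfies \eqref{small} on all of $[0,\mm]$, for every value of
the cutoff.
\end{itemize}
Hence, by Proposition \ref{free}, the mean field flow equations have
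nontrivial asymptotically free solutions of bounded action.
\end{thm}

\pf (i) Since $(l+2)!/2=(3)_l\le3^l\,l!$, condition \eqref{small} gives
$|\pa^lf_2(\mu)|\le\vep'(3\vep')^l\,l!$. This implies \eqref{H} with
$K_1=12$, and hence \eqref{C}. Next we apply Lemma \ref{main} with
\[
\eta=\vep'\ ,\qquad\ka=3\vep'\ ,\qquad\rho=2/c=32\pi^2=315.8\ldots
\]
Here $r<316$ and $E\le e^{316}<2\cdot10^{137}$. Thus $\eta E\le\vep/500$
and $\eta\rho E\le1$, as required. The lemma and \eqref{geo} give
\[
\|a_{2k}\|_k=c^{\,1-k}\,\|f_{2k}\|_k\le\frac{\vep}{500}\ 2^{1-k}
\le\frac{\vep}{6}\ B(2k)\ .
\]
As $\ka\le\vep$ and $(n/2)_l\le(n+1)_l=(n+l)!/n!$, it follows that
\[
|\pa^la_n(\mu)|\le w_n\,B(n)\ ,\qquad
w_n=\frac{\vep^{l+1}}{6}\,\frac{(n+l)!}{n!}\ .
\]
The relation \eqref{tri} is linear with constant coefficients, so it also
holds between $\pa^la_n(\mu)$ and $\pa^l\tilde a_n(\mu)$. Lemma \ref{sine}
now gives \eqref{sinebd}.

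(ii) By \eqref{sinebd},
\[
\sum_n\frac{|\tilde a_n(0)|}{n}\le\vep\sum_{k\ge1}(2k)^{-5/4}\le3\,\vep\ .
\]
The functions $|\sin(y^n)|$ are bounded by $1$ on $\mathbb R$ and by
$\sinh1$ on the complex disc $|y|\le1$. So $U$ converges uniformly on both
sets, and $|U|\le3\vep$ on $\mathbb R$. By Weierstrass' theorem $U$ is
holomorphic in the open disc and its Taylor coefficients can be computed
term by term. By \eqref{resum} they are the $a_n(0)/n$.

(iii) This follows from \eqref{runder}, since $B(2)\ge1/2$. \qed

We add three remarks.

\begin{itemize}
\item {\it The hypotheses.} In \cite{K} condition \eqref{small} is written
at $\mu=0$. As the theorem shows, this suffices for everything that
concerns the bare action. Bounds on the whole interval cannot follow from
data at $\mu=0$ alone: $f_2=-\vep'/(2-2\vep'\mu)$ satisfies \eqref{small}
at $0$ and has a pole at $1/\vep'$, whereas \eqref{H} on an interval forces
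analyticity. This is why (i) is stated pointwise and the condition is
verified everywhere in (iii). The assumption
$-K_1\de\le f_2(0)\le-\de$ of \cite[Proposition 4.1]{K} is not needed.

\item {\it The size of the coupling.} The constant $10^{-140}$ is due to
the normalisation of the field in \eqref{resum}. Suppose only that
\eqref{H} holds at $\mu=0$, and put $\la^2=2K_1/c$. By \eqref{C'} and
\eqref{geo},
\[
|\la^{-2k}a_{2k}(0)|\le\de\,\la^{-2}\,2^{1-k}\le9\,\de\,\la^{-2}B(2k)\ .
\]
Applying Lemma \ref{sine} and the proof of (ii) to these numbers, we obtain
a series in the functions $\sin((\la y)^n)$ which has the Taylor
coefficients $a_n(0)/n$ and is bounded on $\mathbb R$ by
$162\,\de\la^{-2}\le\de$. With this change of scale, the solutions
\eqref{run} have bounded action for {\it all} $0<\de,\be<1/2$.

\item {\it The scope.} As in \cite{K}, the theorem is about the system
\eqref{fe} for the moments at zero field. It does not assert that
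\eqref{pde} has a solution for all real values of the field.
\end{itemize}

\subsection{Trivial solutions}
\label{ssec:triv}

The pure $\vp^4$ action corresponds to the boundary conditions
\begin{equation}\label{pure}
f_2(0)=b_2\ ,\qquad f_4(0)=b_4\ ,\qquad f_n(0)=0\quad(n\ge6)\ .
\end{equation}
Solutions obeying \eqref{pure} which vanish in the ultraviolet limit are
constructed in \cite[Proposition 4.4 and Theorem 2]{K} for small
$b=(b_2,b_4)$, and in \cite{KW} for large $b$. Both proofs rest on bounds
for the Taylor coefficients of the $f_n$ at $\mu=0$. Such bounds can be
avoided by the device in the usual proof of Borel's lemma
\cite[Theorem 1.2.6]{Hor}: the scale of each term of a series is chosen
after its coefficient is known.

\begin{thm}\label{thm2}
Let $R>0$. For each $b\in[-R,R]^2$ there is a solution of \eqref{fe},
\eqref{pure} on $[0,\infty)$, analytic for $\mu>0$, such that for all $n,l$
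we have $\pa^lf_n(\mm)\to0$ as $\mm\to\infty$, uniformly in $b$.
\end{thm}

\pf Induction in \eqref{fe} shows that for $k\ge0$
\begin{equation}\label{jet}
f_{2k+2}=\frac{2^k}{(2k+1)!}\ \pa^kf_2+Q_k(f_2,\dots,\pa^{k-1}f_2)\ ,
\end{equation}
where $Q_k$ is a polynomial without constant term and $Q_0=0$. We set
\[
f_2=\sum_{k\ge0}h_k\ ,\qquad h_k(\mu)=d_k\,\mu^k\,e^{-\la_k\mu}\ ,
\]
and choose $d_0,\la_0,d_1,\la_1,\dots$ in this order, with $\la_k\ge1$
independent of $b$. We have $\pa^lh_k(0)=0$ for $l<k$ and
$\pa^kh_k(0)=k!\,d_k$. So once $h_0,\dots,h_{k-1}$ are known, \eqref{jet}
and the prescribed value of $f_{2k+2}(0)$ determine $d_k$ as a polynomial
in $b$, whatever $\la_k$ and the later terms will be.

Every derivative of $z^ke^{-z}$ is bounded on the closed sector
$|\arg z|\le\pi/4$. By scaling, $\pa^lh_k=O(\la_k^{\,l-k})$ on this sector,
uniformly in $b$. We take $\la_k$ so large that $|\pa^lh_k|\le2^{-k}$ there
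for all $l<k$ and all $b\in[-R,R]^2$.

Each series $\sum_k\pa^lh_k$ then converges uniformly in $\mu$ and $b$.
Hence $f_2$ is smooth on $[0,\infty)$ and analytic for $\mu>0$, and
\eqref{pure} holds. Each term tends to $0$ as $\mu\to\infty$, uniformly in
$b$. The same is therefore true of $\pa^lf_2$, and by \eqref{jet} of
$\pa^lf_n$. \qed

The uniformity allows $b$ to vary with the cutoff inside a bounded set, as
in \cite{K}. Among smooth solutions triviality has to be understood as an
existence statement, which is how \cite{KW} quote it. Indeed, subtracting
$e^{-1/\mu}$ from $f_2$ preserves \eqref{pure} and changes the limit of
$f_4$ to $2/3$. Uniqueness, which is discussed in \cite{KW}, thus requires
further conditions, and we do not treat it here.

\end{document}
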